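\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
Giacchi, Rodino and Tramontana proved that both polar factors of an operator in the metaplectic semigroup $\Mp_+(d,\C)$ are metaplectic. Their proof rests on the operator factorization theorem of Brunet and H\"ormander. We give a short proof that starts from the generators and uses only the Fourier transform of a Gaussian and elementary linear algebra. It covers the degenerate cases and leaves no scalar undetermined. The factorization theorem and the two-fold covering property become corollaries, as do the intertwining relations with the Schr\"odinger representation, complex conjugation and the Wigner distribution.
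\end{abstract}

\title[Polar decomposition in the metaplectic semigroup]{An elementary proof of the polar decomposition in the metaplectic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to derive the structure of the metaplectic semigroup directly from its definition. We first recall the setting and the known proofs, and then state the theorem and explain what is simplified.

\subsection{The metaplectic representation}
The metaplectic group $\Mp(d,\R)$ is generated by the Fourier transform, the rescalings, and the multiplications by chirps $e^{i\pi Qy\cdot y}$ with $Q$ real. It covers $\Sp(d,\R)$ twice. Adjoining Gaussian multipliers and the Hermite semigroup produces a semigroup $\Mp_+(d,\C)$ of contractions of $L^2(\R^d)$, which is relevant to dissipative quadratic evolutions and to time-frequency analysis. Precise definitions are in Section~\ref{sec:pre}.

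\subsection{The polar decomposition: former contributions}
The semigroup goes back to Brunet and Kramer \cite{BK,Brunet}, Howe \cite{Howe} and H\"ormander \cite{Hor}. Giacchi, Rodino and Tramontana showed that it contains the polar factors of its elements \cite[Theorems 1.4 and 4.4]{GRT}, and built their phase-space analysis on this fact. Their proof regroups the factorization
\begin{equation}\label{eq:fact}
\wh S=\wh U_1\wh\Xi\wh U_2,
\end{equation}
where $\wh U_1,\wh U_2\in\Mp(d,\R)$ and $\wh\Xi$ is a tensor product of one-dimensional model contractions. The difficulty lies in \eqref{eq:fact}, which they quote from \cite[Theorem 5.12]{Hor} and \cite[Proposition 4.2]{Brunet}. H\"ormander obtains it from a calculus of operators whose kernels are Gaussian distributions attached to positive Lagrangian subspaces, while Brunet works with kernels on the Fock space.

Special cases were treated by Viola \cite{Viola}, for strictly positive symplectic matrices, and by Alphonse and Bernier \cite{AB}, for propagators of accretive quadratic operators. Both use H\"ormander's calculus to pass from matrices to operators. More recently, Giacchi \cite{Gia} characterized the elements of the semigroup, up to a nonzero scalar, as Schr\"odinger intertwiners. Cordero, Giacchi and Malinnikova \cite{CGM} computed the projection of the unitary polar factor for $d=1$. These two works build on \cite{GRT}.

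\subsection{Present contributions}
Let $\Mp_0(d,\C)$ be the set of positive self-adjoint operators in $\Mp_+(d,\C)$. We prove the theorem of \cite{GRT}, including the description of the positive factor in \cite[Corollary 4.5]{GRT}.

\begin{theorem}\label{thm:main}
Every $\wh S\in\Mp_+(d,\C)$ can be written in exactly one way as $\wh S=\wh U\wh Z$ with
\begin{enumerate}[(i)]
\item $\wh U\in\Mp(d,\R)$,
\item $\wh Z\in\Mp_0(d,\C)$.
\end{enumerate}
This is the polar decomposition of $\wh S$. Moreover, $\wh Z=\wh V\wh\Xi\wh V^{-1}$ for some $\wh V\in\Mp(d,\R)$ and some atomic metaplectic contraction $\wh\Xi$.
\end{theorem}

\subsubsection{The method}
The main simplification is that we never describe the kernel of a general element of the semigroup, or compose two such kernels. These kernels may be singular, whereas a decaying Gaussian stays a decaying Gaussian under every generator. Following one Gaussian, with its normalizing constant, shows that a product of generators is determined up to sign by its matrix (Lemma~\ref{lem:gauss}). This replaces the kernel calculus. The matrix is then handled by a single inequality, with no logarithm, limiting argument or classification of quadratic forms (Lemma~\ref{lem:normal}).

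\subsubsection{Origin of the ingredients}
The theorems in this note are known, and its contribution is the shorter route to them. The parametrization of Gaussians by pairs of matrices is Hagedorn's \cite{Hag}. It is used for complex flows in \cite{LST}, and complex centres appear in \cite{GS}. Intertwining is checked on generators in \cite[Section 4.3]{GRT}. The symmetric splitting in Lemma~\ref{lem:atom} is well known, see e.g.\ \cite{AB}. Lemma~\ref{lem:normal} is a version of the matrix normal form in \cite[Proposition 5.10]{Hor} and \cite[Theorem 2.1]{Brunet}, and we claim no novelty for splitting off invariant planes by means of eigenvectors. The square root of $\ol S^{-1}S$ is an instance of Potapov's $J$-modulus \cite{Pot}, and the check that the remaining factor is real appears in \cite[Section 3.1]{Viola}. No result of these papers is assumed in the proof.

\subsection*{Outline}
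Section~\ref{sec:pre} contains the definitions and Section~\ref{sec:proof} the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:appl} we recover other results of \cite{GRT} by the same method.

\section{Preliminaries and notation}\label{sec:pre}

The product $z\cdot w=\sum_jz_jw_j$ is bilinear, also for complex vectors. A bar over a matrix denotes entrywise conjugation.

\subsection{Gaussian integrals}
If $N$ is a complex symmetric $d\times d$ matrix with $\Im N>0$, then $N$ is invertible and
\begin{equation}\label{eq:gaussint}
\int_{\R^d}e^{i\pi Ny\cdot y}e^{-2\pi iy\cdot\eta}\,dy=\det(-iN)^{-1/2}e^{-i\pi N^{-1}\eta\cdot\eta}
\end{equation}
for a suitable square root, which is positive when $-iN$ is real \cite[Appendix A]{Fol}.

The Schr\"odinger representation, with the central variable omitted, is
\[
\rho(z)f(y)=e^{-i\pi x\cdot\xi}e^{2\pi i\xi\cdot y}f(y-x),\qquad z=(x,\xi)\in\R^{2d}.
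\]
If $f$ is entire, the same formula defines $\rho(z)f$ for $z\in\C^{2d}$. For the Gaussians in \eqref{eq:gaussint} the result is in $L^2(\R^d)$.

\subsection{Positive symplectic matrices}
For $E\in\GL(d,\R)$ and $Q$ complex symmetric, put
\[
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
\cD_E=\begin{pmatrix}E^{-1}&0\\0&E^\top\end{pmatrix},\qquad
V_Q=\begin{pmatrix}I&0\\Q&I\end{pmatrix}.
\]
The groups $\Sp(d,\R)$ and $\Sp(d,\C)$ consist of the real and the complex matrices preserving $\sigma(z,w)=Jz\cdot w$. The form
\[
h(z,w)=i^{-1}\sigma(z,\ol w),\qquad z,w\in\C^{2d},
\]
is Hermitian and nondegenerate. A matrix $S\in\Sp(d,\C)$ is \emph{positive} if $h(Sz,Sz)\ge h(z,z)$ for all $z$. Positive matrices form a semigroup $\Sp_+(d,\C)$, which contains $\Sp(d,\R)$. Since
\begin{equation}\label{eq:VQ}
h(V_Qz,V_Qz)-h(z,z)=2(\Im Q)x\cdot\ol x,\qquad z=(x,\xi),
\end{equation}
the matrix $V_Q$ is positive exactly when $\Im Q\ge0$.

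\subsection{The metaplectic group}
Let $\wh f(\eta)=\int f(y)e^{-2\pi iy\cdot\eta}dy$. We call \emph{elementary} the operators
\[
\cF f=i^{-d/2}\wh f,\qquad \fT_Ef(y)=(\det E)^{1/2}f(Ey),\qquad \fp_Qf(y)=e^{i\pi Qy\cdot y}f(y),
\]
where $\Im Q\geq0$ and either square root of $\det E$ is allowed. Their \emph{matrices} are $J$, $\cD_E$ and $V_Q$, respectively. A \emph{word} is a finite product of elementary operators. Its matrix is the corresponding product of matrices, and so lies in $\Sp_+(d,\C)$. For now, the matrix is attached to the written product rather than to the operator.

The group $\Mp(d,\R)$ consists of the words in which every $Q$ is real. They are unitary and include $-\mathrm{id}$. Since $\cF^{-1}=\cF^7$, the inverse of such a word is another one, with the inverse matrix. We use the standard fact that $J$, the $\cD_E$ and the real $V_Q$ generate $\Sp(d,\R)$ \cite[Section 4.1]{Fol}. Thus every $U\in\Sp(d,\R)$ is the matrix of some $\wh U\in\Mp(d,\R)$.

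\subsection{The metaplectic semigroup}
In dimension one, the \emph{atoms} are $\fp_{i\alpha}$, $\alpha>0$, and
\[
\fR_\vartheta f(x)=(\cosh\vartheta)^{-1/2}\int_\R e^{i\pi(2x\eta+i(x^2+\eta^2)\sinh\vartheta)/\cosh\vartheta}\,\wh f(\eta)\,d\eta,\qquad\vartheta\ge0.
\]
Note that $\fR_0=\mathrm{id}$. To the atoms one associates, respectively,
\[
V_{i\alpha}=\begin{pmatrix}1&0\\i\alpha&1\end{pmatrix},\qquad
\cR_\vartheta=\begin{pmatrix}\cosh\vartheta&-i\sinh\vartheta\\i\sinh\vartheta&\cosh\vartheta\end{pmatrix}.
\]
An \emph{atomic metaplectic contraction} $\wh\Xi$ is a tensor product of $d$ atoms. The corresponding \emph{atomic matrix} $\Xi$ acts on the coordinates $(x_j,\xi_j)$ by the matrix associated with the $j$-th atom. Clearly $\ol\Xi=\Xi^{-1}$.

\begin{definition}[{\cite[Section 3.2]{GRT}}]
$\Mp_+(d,\C)$ is the semigroup generated by $\Mp(d,\R)$ together with all the operators $\wh\Xi$.
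\end{definition}

\section{Analysis of the metaplectic semigroup}\label{sec:proof}

\subsection{Generators}

\begin{lemma}\label{lem:atom}
There are diagonal matrices $A,B\ge0$ such that
\begin{equation}\label{eq:split}
\wh\Xi=\fp_{iA}\,\cF^{-1}\fp_{iB}\,\cF\,\fp_{iA},
\end{equation}
and this word has matrix $\Xi$. In particular, every element of $\Mp_+(d,\C)$ is a word, and $\wh\Xi$ is positive, self-adjoint and injective.
\end{lemma}

\begin{proof}
By tensorization, it suffices to prove the first sentence for $d=1$. For $\fp_{i\alpha}$ take $A=\alpha/2$ and $B=0$, and for $\fR_0$ take $A=B=0$. For $\vartheta>0$, put $c=\cosh\vartheta$, $B=\sinh\vartheta$ and $A=(c-1)/B$. Integrating in $\eta$ by \eqref{eq:gaussint}, we find that $\fR_\vartheta$ has kernel
\[
B^{-1/2}e^{-\pi(cx^2+cy^2-2xy)/B}=e^{-\pi Ax^2}\cdot B^{-1/2}e^{-\pi(x-y)^2/B}\cdot e^{-\pi Ay^2},
\]
which is \eqref{eq:split}. In each case the matrix of the word is
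\[
V_{iA}J^{-1}V_{iB}JV_{iA}=\begin{pmatrix}1+AB&-iB\\iA(2+AB)&1+AB\end{pmatrix}=\Xi .
\]
Finally, in any dimension \eqref{eq:split} gives $\langle\wh\Xi f,f\rangle=\|\fp_{iB/2}\cF\fp_{iA}f\|_2^2>0$ for $f\ne0$.
\end{proof}

\subsection{The action on Gaussians}
A \emph{frame} is a complex $2d\times d$ matrix $F=\binom XY$ such that $X$ is invertible and $N=YX^{-1}$ is symmetric with $\Im N>0$. It defines, up to sign, the Gaussian
\[
g_F(y)=(\det X)^{-1/2}e^{i\pi Ny\cdot y}.
\]

\begin{lemma}\label{lem:gauss}
Let $T$ be a word with matrix $S$, and let $F$ be a frame. Then $SF$ is a frame, and
\begin{equation}\label{eq:key}
Tg_F=\pm g_{SF},\qquad T\rho(z)g_F=\rho(Sz)Tg_F\quad(z\in\C^{2d}).
\end{equation}
Consequently, two words with the same matrix define the same operator up to sign.
\end{lemma}

\begin{proof}
If the first assertion holds for two words and all frames, then it holds for their product. So we may assume that $T$ is elementary.

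For $T=\fp_Q$, passing from $F$ to $SF$ changes $(X,N)$ into $(X,N+Q)$. For $T=\fT_E$, it changes $(X,N)$ into $(E^{-1}X,E^\top NE)$. In both cases $SF$ is a frame and $Tg_F=\pm g_{SF}$. The second identity in \eqref{eq:key} reads
\[
\fp_Q\rho(x,\xi)=\rho(x,\xi+Qx)\fp_Q,\qquad \fT_E\rho(x,\xi)=\rho(E^{-1}x,E^\top\xi)\fT_E,
\]
and holds on all entire functions by substitution.

For $T=\cF$, the pair $(X,N)$ becomes $(NX,-N^{-1})$. This gives a frame, because $\Im(-N^{-1})=N^{-1}(\Im N)(N^{-1})^*>0$. By \eqref{eq:gaussint}, $\cF g_F(\eta)=\gamma e^{-i\pi N^{-1}\eta\cdot\eta}$ with
\[
\gamma^2=i^{-d}\det(-iN)^{-1}(\det X)^{-1}=\det(NX)^{-1},
\]
so $\cF g_F=\pm g_{JF}$. For real $(x,\xi)$, the identity $\cF\rho(x,\xi)g_F=\rho(\xi,-x)\cF g_F$ is the usual exchange of translations and modulations. At each fixed $\eta$ both sides are entire in $(x,\xi)$, so it holds on $\C^{2d}$.

Now let $T'$ be another word with matrix $S$, and let $g(y)=e^{-\pi|y|^2}$, the Gaussian of the frame $\binom{I}{iI}$. By the first identity in \eqref{eq:key}, $T'g=\varepsilon Tg$ with $\varepsilon=\pm1$. By the second, $T'-\varepsilon T$ annihilates every translate of $g$. These translates span a dense subspace of $L^2(\R^d)$, since $\wh g$ has no zeros. Hence $T'=\varepsilon T$.
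\end{proof}

\subsection{The polar decomposition}

\begin{lemma}\label{lem:normal}
If $S\in\Sp_+(d,\C)$, then $\ol S^{-1}S=V\Xi^2V^{-1}$ for some $V\in\Sp(d,\R)$ and some atomic matrix $\Xi$.
\end{lemma}

\begin{proof}
The matrix $M=\ol S^{-1}S$ is symplectic and $\ol M=M^{-1}$. Since $\ol S$ is symplectic, $h(Mz,w)=h(Sz,Sw)$. Hence $h((M-I)z,w)$ is a positive semi-definite Hermitian form. By the Cauchy--Schwarz inequality and the nondegeneracy of $h$,
\begin{equation}\label{eq:strict}
h((M-I)z,z)>0\qquad\text{whenever }Mz\neq z.
\end{equation}
We look for real vectors $u,v$ with $\sigma(v,u)=1$ such that $M$ preserves their complex span and acts in the basis $(u,v)$ by $\cR_\vartheta^2$ or $V_{i/2}^2$. If $M=I$, any real pair with $\sigma(v,u)=1$ works, with $\vartheta=0$. Otherwise there are two cases.

\emph{Case 1: $M$ has an eigenvalue $\mu\ne1$.} Let $z$ be an eigenvector. By \eqref{eq:strict}, $(\mu-1)h(z,z)>0$, so $\mu$ is real and $h(z,z)\neq0$. Conjugation gives $M\ol z=\mu^{-1}\ol z$, and $h(\ol z,\ol z)=-h(z,z)$. After exchanging $z$ and $\ol z$ if necessary, and rescaling, we have $h(z,z)=2$. Then $\mu=e^{2\vartheta}$ with $\vartheta>0$. Write $z=u+iv$ with $u,v$ real. Then $\sigma(v,u)=h(z,z)/2=1$ and $M(u\pm iv)=e^{\pm2\vartheta}(u\pm iv)$. Thus $M$ acts by $\cR_{2\vartheta}=\cR_\vartheta^2$.

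\emph{Case 2: $M-I$ is nilpotent and nonzero.} Choose $u\in\ker(M-I)^2$ with $Mu\ne u$. Since $\ol M-I=-M^{-1}(M-I)$, this kernel is stable under conjugation, so we may take $u$ real. Put $v=-i(M-I)u$. Then
\[
Mu=u+iv,\qquad Mv=v,\qquad \ol v=M^{-1}v=v .
\]
By \eqref{eq:strict}, $\sigma(v,u)=h(iv,u)>0$, and we rescale $u$, and with it $v$, to make this number $1$. Thus $M$ acts by $V_i=V_{i/2}^2$.

The $\sigma$-orthogonal complement of $u,v$ in $\R^{2d}$ is a real symplectic space. Its complexification is $M$-invariant, because $M$ is symplectic, and the restriction still satisfies $\ol M=M^{-1}$ and \eqref{eq:strict}. Repeating the construction there, we obtain $d$ pairs $(u_j,v_j)$. The matrix $V$ with columns $u_1,\dots,u_d,v_1,\dots,v_d$ is real and symplectic, and $V^{-1}MV=\Xi^2$ with $\Xi$ atomic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:atom}, $\wh S$ is a word. Let $S\in\Sp_+(d,\C)$ be its matrix, take $V$ and $\Xi$ from Lemma~\ref{lem:normal}, and put
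\[
Z=V\Xi V^{-1},\qquad U=SZ^{-1}.
\]
Since $\ol Z=Z^{-1}$ and $\ol SZ^2=S$, we have $\ol U=\ol SZ=U$. So $U\in\Sp(d,\R)$.

Choose $\wh U,\wh V\in\Mp(d,\R)$ with matrices $U,V$, and put $\wh Z=\wh V\wh\Xi\wh V^{-1}$. By Lemma~\ref{lem:atom}, $\wh Z$ lies in $\Mp_0(d,\C)$, and $\wh U\wh Z$ is a word with matrix $UZ=S$. Lemma~\ref{lem:gauss} gives $\wh S=\pm\wh U\wh Z$, and we absorb the sign into $\wh U$.

In any factorization of $\wh S$ as a unitary operator times a positive one, the positive factor is $(\wh S^*\wh S)^{1/2}$, hence equals $\wh Z$. Being self-adjoint and injective, $\wh Z$ has dense range, so the unitary factor is determined too.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The structure of the semigroup}
Theorem~\ref{thm:main} gives \eqref{eq:fact}, with $\wh U_1=\wh U\wh V$ and $\wh U_2=\wh V^{-1}$. It also gives the three assertions of \cite[Corollary 4.5]{GRT}. Multiplication $\Mp(d,\R)\times\Mp_0(d,\C)\to\Mp_+(d,\C)$ is bijective, $\Mp_0(d,\C)$ consists of the operators $\wh V\wh\Xi\wh V^{-1}$, and $\wh S=\wh Z'\wh U$ with $\wh Z'=\wh U\wh Z\wh U^{-1}\in\Mp_0(d,\C)$.

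\begin{corollary}\label{cor:cover}
The elementary operators generate $\Mp_+(d,\C)$. The matrix of a word depends only on the operator, and $\wh S\mapsto S$ is a two-to-one homomorphism of $\Mp_+(d,\C)$ onto $\Sp_+(d,\C)$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} applies to any word, so every word lies in $\Mp_+(d,\C)$. It also produces a word $\wh U\wh Z$ with any prescribed matrix in $\Sp_+(d,\C)$. By Lemma~\ref{lem:gauss}, it remains to show that an operator $T$, written as a word with matrix $S$, determines $S$. This follows from the implication
\begin{equation}\label{eq:detect}
T\rho(z)g_F=\rho(w)Tg_F\ \text{ for all frames }F\quad\Longrightarrow\quad w=Sz.
\end{equation}
To prove it, note that $\rho(x,\xi)g_F$ is a nonzero multiple of $e^{2\pi i(\xi-Nx)\cdot y}g_F$, so it determines $(x,\xi)$ modulo the range of $F$. By \eqref{eq:key}, the hypothesis therefore puts $Sz-w$ in the range of $SF$ for every $F$. For $F=\binom{I}{iI}$ and $F=\binom I{2iI}$ these ranges meet only at $0$.
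\end{proof}

By Lemma~\ref{lem:atom}, this homomorphism is the projection $\pi_+^{Mp}$ of \cite{GRT}.

\subsection{The Schr\"odinger representation and complex conjugation}

\begin{corollary}[{\cite[Theorems 1.5 and 1.7]{GRT}}]
Let $\wh S\in\Mp_+(d,\C)$ have projection $S$.
\begin{enumerate}[(i)]
\item $\wh S\rho(z)f=\rho(Sz)\wh Sf$ for all $z\in\C^{2d}$ and all $f$ in the span of the functions $\rho(w)g_F$, where $w\in\C^{2d}$ and $F$ is a frame.
\item The operator $f\mapsto\ol{\wh S\ol f}$ lies in $\Mp_+(d,\C)$ and has projection $R\ol SR$, where $R=\mathrm{diag}(I,-I)$.
\end{enumerate}
\end{corollary}

\begin{proof}
On entire functions, $\rho(z)\rho(w)=e^{i\pi\sigma(z,w)}\rho(z+w)$. Since $S$ preserves $\sigma$, (i) follows from \eqref{eq:key}. Both operations in (ii) are multiplicative. The first sends $\cF,\fT_E,\fp_Q$ to $\cF^{-1},\pm\fT_E,\fp_{-\ol Q}$, and the second sends $J,\cD_E,V_Q$ to $J^{-1},\cD_E,V_{-\ol Q}$.
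\end{proof}

\subsection{Time-frequency analysis}
Consider the cross-Wigner distribution
\[
W(f,g)(x,\xi)=\int_{\R^d} f(x+y/2)\ol{g(x-y/2)}e^{-2\pi iy\cdot\xi}\,dy .
\]
We use the following classical facts, see \cite{Fol} and \cite[Section 1]{GRT}. Up to a phase, the Fourier transform $\cF_2$ in the last $d$ variables lies in $\Mp(2d,\R)$, and $W(f,g)=\wh\cA_{1/2}(f\otimes\ol g)$ with $\wh\cA_{1/2}\in\Mp(2d,\R)$. Moreover, for $\wh U\in\Mp(d,\R)$ and $z\in\R^{2d}$,
\begin{equation}\label{eq:cov}
W(\wh Uf,\wh Ug)=W(f,g)\circ U^{-1},\qquad W(\rho(z)f,\rho(z)g)=W(f,g)(\cdot-z).
\end{equation}

\begin{corollary}[{cf.\ \cite[Theorem 5.4]{GRT}}]
In the notation of Theorem~\ref{thm:main}, and with $L=\cF_2\fT_{2^{-1/2}I_{2d}}$, we have $W(\wh Sf,\wh Sg)=(K_ZW(f,g))\circ U^{-1}$, where
\[
K_Z=(L\fT_V)^{-1}(\wh\Xi\otimes\wh\Xi)(L\fT_V)\in\Mp_0(2d,\C).
\]
\end{corollary}

\begin{proof}
By Fourier inversion, $LW(f,g)=c\,(f\otimes\ol g)\circ O$, where $c$ is a constant and $O(x,y)=2^{-1/2}(x-y,x+y)$. The rotation $O$ preserves every quadratic form $Ax\cdot x+Ay\cdot y$, and composition with $O$ commutes with the Fourier transform on $\R^{2d}$. By \eqref{eq:split}, it commutes with $\wh\Xi\otimes\wh\Xi$. The same formula shows that $\wh\Xi$ commutes with complex conjugation. Hence $LW(\wh\Xi f,\wh\Xi g)=(\wh\Xi\otimes\wh\Xi)LW(f,g)$. Now apply \eqref{eq:cov} to $\wh U$, $\wh V$ and $\wh V^{-1}$.
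\end{proof}

For $\wh\cA\in\Mp_+(2d,\C)$, put $W_\cA(f,g)=\wh\cA(f\otimes\ol g)$. This distribution is called \emph{covariant} if it satisfies the second identity in \eqref{eq:cov}.

\begin{corollary}[{\cite[Theorem 6.7]{GRT}}]
$W_\cA$ is covariant if and only if $\cA=V_B^\top\cA_{1/2}$ with $B$ symmetric and $\Im B\le0$. In that case, up to a phase, $W_\cA(f,g)=k*W(f,g)$ with $\wh k(\zeta)=e^{-i\pi B\zeta\cdot\zeta}$.
\end{corollary}

\begin{proof}
Put $\wh\cB=\wh\cA\wh\cA_{1/2}^{-1}$. The functions $W(f,g)$ span a dense subspace of $L^2(\R^{2d})$, so $W_\cA$ is covariant exactly when $\wh\cB$ commutes with all translations $\rho(z,0)$. If it does, \eqref{eq:detect} gives $\cB(z,0)=(z,0)$. Since $\cB$ is symplectic, $\cB=V_B^\top=J^{-1}V_{-B}J$ with $B$ symmetric, and $\Im B\le0$ by \eqref{eq:VQ}. Conversely, for such a $\cB$, Lemma~\ref{lem:gauss} gives $\wh\cB=\pm\cF^{-1}\fp_{-B}\cF$. This is convolution with $\pm k$, which commutes with translations.
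\end{proof}

\end{document}
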